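# The Exact Cost of Generalizing Predictions of Unit-Specific Treatment Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** An experiment run in one population is often used to predict treatment effects for units in another. The planning formulas of Tipton and Mamakos (2023) offer two options: unweighted regression, which carries an unknown bias, and inverse odds weighting, which inflates the variance. We show that the bias term can be removed at a smaller cost than weighting pays, and we determine the smallest cost. An explicit predictor satisfies a bound on its mean squared prediction error at every sample size, with no linearity assumption. For every pair of populations, no predictor has a smaller constant in large samples. This constant depends on harmonic means of the weights where the constant for weighting depends on arithmetic means, so it can be finite when Kish's design effect is infinite. We also determine the minimax error of a balanced experiment, up to a universal factor, for every sample size and every degree of overlap.

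## 1 Introduction

A school or hospital that consults a randomized trial usually took no part in it, and often differs from the sites that did. Tipton and Mamakos (2023) argued that trials should therefore be planned around the mean squared prediction error (MSPE) of unit-specific treatment effects in a target population. They derived this error for linear regression. When the trial recruits from a different population, any nonlinearity produces a bias whose size is unknown at the planning stage. Weighting removes the bias, but in their case study it sometimes multiplied the variance by more than ten.

Three lines of research bear on this difficulty. The first develops weighting. Shimodaira (2000) showed that density ratio weights recover the best approximation to the target regression, and studied flatter weights that trade bias for variance (see also Steingrimsson et al., 2023). Recent alternatives include loss tilting (Yamamoto & Wainwright, 2026) and model averaging (Zhang et al., 2026).

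The second asks what is optimal under covariate shift. Lei et al. (2021) study minimax linear estimation of coefficients, and Ma et al. (2023) obtain rates for correctly specified kernel models. Closest to our question, Ge et al. (2023) show that weighting is minimax in certain misspecified problems. Their lower bound concerns estimates within the working model, and uses a density ratio that is constant on the target.

The third treats the best linear predictor as a benchmark, with no shift and no assumption of linearity. Tsybakov (2003) bounds the excess error when covariate moments are known. Forster and Warmuth (2002) and Mourtada et al. (2021) dispense with that knowledge by allowing nonlinear predictions, and Yang et al. (2023) apply this to treatment effects.

We bring the benchmark of the third line to the problem of the first two. How close can a trial be guaranteed to come to the best linear predictor of effects in its target population? We find that weighting is optimal among predictors that are themselves linear, but that other predictors can do much better. To our knowledge, the optimal constant and the finite-sample characterization given here are new.

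Section 2 reviews the existing formulas. Section 3 gives the optimal predictor and its error. Section 4 covers all sample sizes and populations with poor overlap. Section 5 gives examples, and Section 6 discusses implications and limits. All proofs are in Appendix A.

## 2 Existing Planning Formulas

Suppose $N=n_0+n_1$ units are drawn independently from a population $P_A$, and $n_1$ of them are chosen at random for treatment. Each unit has potential outcomes $Y(0),Y(1)$ and effect $\delta=Y(1)-Y(0)$. We want to predict $\delta$ in a population $P_B$ using $p$ moderators.

### 2.1 Planning without weights

For separate least squares fits in the two arms, Tipton and Mamakos obtain

$$
MSPE=\Big(\frac{\sigma_0^2}{n_0}+\frac{\sigma_1^2}{n_1}\Big)(1+D+M)+\text{squared bias}+\tau_B^2. \tag{2.1}
$$

Here $\sigma_0^2,\sigma_1^2$ are residual variances, and $\tau_B^2$ is the effect variation in $P_B$ that the moderators leave unexplained. The term $M$ is the squared Mahalanobis distance between the moderator means, and $D=\operatorname{tr}(\operatorname{Cov}_A^{-1}\operatorname{Cov}_B)$ compares their covariance matrices. When the populations agree, the bias vanishes and $1+D+M=1+p$.

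### 2.2 Planning with weights

With inverse odds weights, and assuming positivity, their formula is

$$
MSPE=\Big(\frac{\sigma_0^2}{n_0}+\frac{\sigma_1^2}{n_1}\Big)M_{VIF}(1+p)+\tau_B^2, \tag{2.2}
$$

where $M_{VIF}$ is approximated by the design effect of Kish (1992). Both formulas replace sample moment matrices by population ones, so they are large-sample approximations (see Mourtada, 2022). We seek a formula of the same form that is a valid upper bound in finite samples and has the smallest possible multiplier.

## 3 Prediction in a New Population

### 3.1 Specification of the model

Let $z$ denote all observed covariates of a unit. Let $x=x(z)\in\mathbb R^{1+p}$ contain an intercept and the moderators, with $\Sigma_B=E_B[xx^\top]$ finite and nonsingular. We treat both covariate distributions as known, with densities $p_A,p_B$ relative to a common measure. The inverse odds weight is

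$$w=w(z)=p_B(z)/p_A(z)\in[0,\infty].$$

We do not assume positivity: the set $\{w=\infty\}$ is the part of the target that the trial cannot reach. We make two assumptions about outcomes.

* **C1.** The conditional distribution of $(Y(0),Y(1))$ given $z$ is the same in both populations.
* **C2.** For $a=0,1$ and every $z$, $E[\{Y(a)-g_a(z)\}^2\mid z]\le v_a$, where $v_a>0$. The offsets $g_0,g_1$ are fixed in advance, and $g_1-g_0$ is linear in $x$.

The offsets could be zero, or a forecast based on a pretest. We do not assume linearity, constant variance or normality. Write

$$
s=\frac{v_0}{n_0}+\frac{v_1}{n_1},\qquad \tau_B^2=\min_\gamma E_B(\delta-x^\top\gamma)^2 .
$$

A predictor is any function $\hat\delta(z)$ computed from the trial. Its MSPE is $E\{\hat\delta(z)-\delta\}^2$, averaged over the trial and an independent unit from $P_B$. The best available guarantee is

$$
\mathcal R=\inf_{\hat\delta}\ \sup\ \{MSPE(\hat\delta)-\tau_B^2\}, \tag{3.1}
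$$

where the supremum is over outcome distributions satisfying C1 and C2. Define $\mathcal R_{\rm lin}$ in the same way, allowing only predictors of the form $x^\top\hat\gamma$.

### 3.2 Prediction and error

For $t>0$, define

$$\Phi(t)=\Sigma_B^{-1/2}\,E_B\Big[\frac{w^2}{w^2+t^2}\,xx^\top\Big]\Sigma_B^{-1/2},$$

reading the fraction as one when $w=\infty$. This matrix measures how much of the target's moderator variation belongs to units with weights above roughly $t$. Our multiplier is

$$
V=\frac2\pi\int_0^\infty\Big[-\log\det\{I-\Phi(t)\}-\operatorname{tr}\Phi(t)\Big]dt\ \in(0,\infty]. \tag{3.2}
$$

It requires no outcome data, and it equals $1+p$ when $P_A=P_B$.

To construct the predictor, put $d_j=\{Y_j-g_1(z_j)\}/n_1$ for treated units and $d_j=-\{Y_j-g_0(z_j)\}/n_0$ for controls. For each $t>0$, compute the weighted fit

$$
\hat\gamma_t=\Big(E_B\frac{xx^\top}{w^2+t^2}\Big)^{-1}\sum_{j=1}^N\frac{w_j}{w_j^2+t^2}\,x_jd_j .
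$$

Inverse odds weighting corresponds to the limit $t\to\infty$. For a target unit, average these fits over a half-Cauchy distribution whose scale is that unit's own weight:

$$
\hat\delta^*(z)=g_1(z)-g_0(z)+\frac2\pi\int_0^\infty\frac{w(z)}{w(z)^2+t^2}\;x^\top\hat\gamma_t\,dt. \tag{3.3}
$$

Well represented units thus receive predictions that rely little on heavily weighted observations. The predictor does not require $v_0$ or $v_1$.

**Main result.** *Under C1 and C2, if $V<\infty$, then for all $n_0,n_1\ge1$,*

$$
MSPE(\hat\delta^*)\le\Big(\frac{v_0}{n_0}+\frac{v_1}{n_1}\Big)V+\tau_B^2. \tag{3.4}
$$

*For every pair of populations, whether or not $V$ is finite,*

$$
\mathcal R/s\longrightarrow V\qquad\text{as }\min(n_0,n_1)\to\infty. \tag{3.5}
$$

Equation 3.4 has no bias term, although $\hat\delta^*$ is not centered at the best linear predictor. Its systematic error is a rotated version of the error of that predictor, and a rotation leaves mean squared error in $P_B$ unchanged. We choose the rotation with the least sampling variance. This is an orthogonal Procrustes problem (Schönemann, 1966), and a similar use of rotated residuals appears in Theil (1965).

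### 3.3 Comparing these predictors

Let $z,z'$ be independent draws from $P_B$, with moderators $x,x'$ and weights $w,w'$. Write $h(z,z')=x^\top\Sigma_B^{-1}x'$. For linear predictors, the counterpart of Equation 3.5 is

$$
\mathcal R_{\rm lin}/s\longrightarrow V_{\rm lin}=E_B[w\,h(z,z)]=E_{B\times B}\Big[h(z,z')^2\,\frac{w+w'}2\Big]. \tag{3.6}
$$

This is the usual variance constant of inverse odds weighting, which Equation 2.2 approximates by $M_{VIF}(1+p)$. For $p=0$ under positivity, it is exactly Kish's design effect. Our constant satisfies

$$
\frac H4\le V\le H\le V_{\rm lin},\qquad H=E_{B\times B}\Big[h(z,z')^2\,\frac{2}{1/w+1/w'}\Big]. \tag{3.7}
$$

An arithmetic mean is large if either weight is large, whereas a harmonic mean is large only if both are. When $V$ is finite, $V<V_{\rm lin}$ unless $h(z,z')=0$ for almost every pair with unequal weights. A density ratio that is constant on the target is one of these exceptional cases.

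If $E_A[xx^\top]$ is finite and nonsingular, we also have

$$
V\ge1+D+M. \tag{3.8}
$$

The difference $V-(1+D+M)$ is therefore the exact large-sample price of removing the bias term from Equation 2.1.

### 3.4 Recovering the residual variances

The constants $v_a$ include any error in the offsets. In finite samples this cannot be avoided. Even with no residual variation, a subgroup of prevalence $1/(N+1)$ is missed with probability at least $1/e$, and its effect then remains unknown.

In large samples the offsets can be learned. Suppose $x$ is bounded and $V<\infty$. Let $f_a$ be the best linear predictor of $Y(a)$ in $P_B$, and suppose $E[\{Y(a)-f_a(z)\}^2\mid z]\le\sigma_a^2$ with $\sigma_a>0$. Estimating the offsets from a vanishing fraction of the trial, and applying Equation 3.3 to the rest, gives

$$
MSPE\le\{1+o(1)\}\Big(\frac{\sigma_0^2}{n_0}+\frac{\sigma_1^2}{n_1}\Big)V+\tau_B^2. \tag{3.9}
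$$

This replaces Equation 2.2, again without assuming linearity.

## 4 Prediction and Limited Overlap

Equation 3.5 leaves two questions open. It does not give the size of the error when $V=\infty$. It also does not say what is possible when $N$ is small relative to the weights or the number of moderators.

### 4.1 Error at every sample size

Let $\mathcal C$ be the set of kernels $C(z,z')=F(z)^\top F(z')$, where $F$ is a measurable map into the unit ball of a Euclidean space of any dimension. Define

$$
\rho_N=\sup_{C\in\mathcal C}\Big\{E_{B\times B}[h(z,z')C(z,z')]-N\,E_{B\times A}[C(z,z')^2]\Big\}. \tag{4.1}
$$

Think of $C$ as the covariance of an unknown pattern of effects. The first term is what the benchmark gains from knowing the pattern. The second bounds what the trial can learn about it. *For every pair of populations, every $p$, and all $n_0,n_1\ge1$,*

$$
\frac{(\sqrt{v_0}+\sqrt{v_1})^2}{6}\,\rho_N\ \le\ \mathcal R\ \le\ 4Ns\,\rho_N. \tag{4.2}
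$$

The two sides differ by a factor of 24 when $n_a\propto\sqrt{v_a}$, and by at most 48 when the arms are equal. The predictor behind the upper bound solves a convex optimization problem that involves only the covariate distributions.

### 4.2 Rates and undercoverage

There is a simpler expression. Let $H_N=N^{-1}E_{B\times B}[h(z,z')^2\min(w,w',N)]$. Then

$$
\rho_N\le H_N\quad\text{always},\qquad \rho_N\ge \frac{H_N}{4L}\quad\text{if }h(z,z)\le L\text{ on }P_B. \tag{4.3}
$$

With equal arms, fixed $v_0,v_1$ and bounded moderators, it follows that

$$
\mathcal R\asymp\frac1N\int_0^N P_B(w>t)^2\,dt, \tag{4.4}
$$

where the constants depend only on $L,v_0,v_1$. In particular, an unreachable fraction $\epsilon$ of the target leaves an error of order $\epsilon^2$ in large samples.

In the same setting, suppose $P_B(w>t)\asymp t^{-\alpha}$ as $t\to\infty$, with $0<\alpha<1$. Kish's design effect is then infinite, and

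$$
\mathcal R\asymp\begin{cases}N^{-1},&\alpha>1/2,\\ N^{-1}\log N,&\alpha=1/2,\\ N^{-2\alpha},&\alpha<1/2,\end{cases}
\qquad\text{while}\qquad \mathcal R_{\rm lin}\gtrsim N^{-2\alpha/(1+\alpha)}. \tag{4.5}
$$

Every linear predictor, however its weights are trimmed, is worse by a power of $N$.

## 5 Example: Planning a Study

### 5.1 An underrepresented group

Suppose rural schools form a fraction $b$ of the target and are hard to recruit. Let $z$ record whether a school is rural, and take $p=0$, so that the benchmark is the target's average effect. With weight $w_2$ for rural schools and $w_1$ for the others, Equation A.4 gives

$$V=(1+b)w_1+(2-b)w_2-2\sqrt{bw_1^2+(1-b)w_2^2}.$$

The table takes $b=0.20$. Its last two columns give the number of schools needed to match the bound for 80 schools drawn from the target itself.

| Rural share of $P_A$ | $V_{\rm lin}$ | $V$ | Schools, weighting | Schools, Equation 3.3 |
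|---|---|---|---|---|
| 0.10 | 1.111 | 1.002 | 89 | 81 |
| 0.05 | 1.474 | 1.016 | 118 | 82 |
| 0.02 | 2.653 | 1.076 | 213 | 87 |
| 0.01 | 4.646 | 1.185 | 372 | 95 |

In the last row, weighting combines the nonrural and rural effect estimates in proportions $(0.8,0.2)$ for every school. Equation 3.3 uses $(0.991,0.009)$ for nonrural schools and $(0.894,0.106)$ for rural ones. If the two true effects differ by $c$, both methods have mean squared systematic error $0.16c^2$ in the target. The second has about one quarter of the variance.

### 5.2 Population choices

Let $z$ be a single moderator, distributed as $N(0,1)$ in $P_B$ and $N(0,\nu)$ in $P_A$. Then $w=\sqrt\nu\exp\{(1/\nu-1)z^2/2\}$. Equations 3.6 and 3.7 show that $V_{\rm lin}$ is finite exactly when $\nu>1/2$, while $V$ is finite exactly when $\nu>1/3$.

As $\nu\to\infty$, we have $1+D+M\to1$, which suggests recruiting as widely as possible. But $w\to\infty$ pointwise, so $V\to\infty$ by Fatou's lemma. The benefit of recruiting far outside the target depends on linearity.

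## 6 Conclusion

**For planning a trial**, $V$ replaces both $1+D+M$ and $M_VIF(1+p)$ when linearity is in doubt. It can be computed before recruitment, gives a finite-sample guarantee, and cannot be lowered in large samples. When overlap is poor, $\rho_N$ or $H_N$ serves the same purpose.

**For analyzing a trial**, predicting as well as the best linear model can be much easier than estimating its coefficients. Our gain concerns error averaged over the target. It does not make the average effect more precisely estimable, and it can move error between groups. In Section 5.1, rural schools bear more of the systematic error.

**Two limits remain.** We take the weights and covariate distributions as known, so error from estimating them is not covered. The exact constant in Equation 3.5 is also asymptotic. At a fixed sample size, we determine the minimax error only within the factor in Equation 4.2.

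## A Appendix: Proofs

### A.1 Two basic bounds

Subtracting $g_a$ from $Y(a)$ changes $\delta$ by a linear function and leaves $\tau_B^2$ unchanged. We therefore take $g_0=g_1=0$.

Norms of functions of $z$ are in $L^2(P_B)$. Let $\varphi$ be an orthonormal basis of the span of $x$, with first entry 1, and let $\Pi$ project onto this span. Thus $h(z,z')=\varphi(z)^\top\varphi(z')$, and we may compute $\Phi(t)$ in this basis.

Put $\theta(z)=E[\delta\mid z]$ and $\Delta=\sqrt{v_0}+\sqrt{v_1}$. Then $|\theta|\le\Delta\le\sqrt{Ns}$, and

$$
MSPE(\hat\delta)-\tau_B^2=E\|\hat\delta-\theta\|^2-\|(I-\Pi)\theta\|^2. \tag{A.1}
$$

For a linear predictor, the right side equals $E\|\hat\delta-\Pi\theta\|^2$.

*An upper bound.* For $m\in L^2(P_B\times P_A)$, take $\hat\delta(z)=\sum_jm(z,z_j)d_j$. Its mean is $K_m\theta(z)=\int m(z,z')\theta(z')\,dP_A(z')$. The arms are independent random samples, so C2 bounds its variance by $s\int m(z,z')^2dP_A(z')$. Hence

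$$
MSPE(\hat\delta)-\tau_B^2\le\|\theta-K_m\theta\|^2-\|(I-\Pi)\theta\|^2+s\,E_{B\times A}m^2. \tag{A.2}
$$

*A lower bound.* For a bounded vector function $F$, write

$$G=E_B[FF^\top],\qquad G_\Pi=E_B[(\Pi F)(\Pi F)^\top],\qquad J=E_A[FF^\top].$$

We claim that

$$
\begin{aligned}
\liminf\mathcal R/s&\ge\operatorname{tr}\{G(I+J)^{-1}\}-\operatorname{tr}(G-G_\Pi),\\
\liminf\mathcal R_{\rm lin}/s&\ge\operatorname{tr}\{G_\Pi(I+J)^{-1}\}.
\end{aligned} \tag{A.3}
$$

Fix $\eta>0$. Give a parameter $u$ a smooth, compactly supported density whose second moment matrix and Fisher information $I_0$ are both at most $(1+\eta)I$. A standard normal density times the square of a sufficiently wide smooth cutoff, renormalized, will do.

Given $u$ and $z$, let $Y(0),Y(1)$ be independent, with values $\pm\sqrt{v_a}$ and means

$$\mu_a(z)=(2a-1)\frac{v_a}{n_a\sqrt s}\,F(z)^\top u.$$

Since $\mu_a^2/v_a\le(F^\top u)^2/n_a\to0$ uniformly, this is a valid model in large samples. It has $\theta=\sqrt s\,F^\top u$. The information in the trial is

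$$I(u)=\sum_an_aE_A\frac{\nabla\mu_a\nabla\mu_a^\top}{v_a-\mu_a^2},$$

which is eventually at most $(1+\eta)J$.

The van Trees inequality (Gill & Levit, 1995) states that any estimator of $c^\top u$ has Bayes squared error at least $c^\top\{I_0+EI(u)\}^{-1}c$. Apply it with $c=\sqrt sF(z)$, or with $c=\sqrt s\,\Pi F(z)$ for linear predictors, and integrate over $P_B$. Also, $E\|(I-\Pi)\theta\|^2\le s(1+\eta)\operatorname{tr}(G-G_\Pi)$. Letting $\eta\downarrow0$ proves Equation A.3.

### A.2 Weights with finitely many values

In this subsection, $w$ is any function with finitely many values in $[0,\infty)$, and $V(w)$ is defined by Equation 3.2. Let $\mathcal M\subset L^2(P_B)$ be spanned by the functions $\varphi_i1\{w=c\}$. This finite-dimensional space is invariant under multiplication by $w$.

In orthonormal coordinates on $\mathcal M$, let $W$ represent that multiplication and let the columns of $X$ represent $\varphi$. Complete $X$ to an orthogonal matrix $[X,Q]$. Define

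$$S=(Q^\top W^2Q)^{1/2},\qquad \Lambda=S-Q^\top WQ.$$

Because $Q^\top W^2Q\succeq(Q^\top WQ)^2$ and the square root is operator monotone, $\Lambda\succeq0$.

*The constant.* For positive definite $B$, the Schur complement formula gives

$$\frac{\det B}{\det(Q^\top BQ)}=\frac1{\det(X^\top B^{-1}X)}.$$

Take $B=I+W^2/t^2$, so that $X^\top B^{-1}X=I-\Phi(t)$. The identity $c=\pi^{-1}\int_0^\infty\log(1+c^2/t^2)\,dt$ for $c\ge0$ yields

$$\operatorname{tr}W-\operatorname{tr}S=-\frac1\pi\int_0^\infty\log\det\{I-\Phi(t)\}\,dt.$$

Also, $\operatorname{tr}(X^\top WX)=(2/\pi)\int_0^\infty\operatorname{tr}\Phi(t)\,dt$. Therefore

$$
V(w)=\operatorname{tr}W+\operatorname{tr}(Q^\top WQ)-2\operatorname{tr}S. \tag{A.4}
$$

*The rotation.* Suppose $w>0$. Set $U_0=WQS^{-1}$ and $K=I-U_0Q^\top$, and extend $K$ by zero on $\mathcal M^\perp$. Since $U_0^\top U_0=I$, direct expansion gives, for every $\theta\in L^2(P_B)$,

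$$
\|(I-K)\theta\|=\|(I-\Pi)\theta\|,\qquad \operatorname{tr}(KWK^\top)=V(w). \tag{A.5}
$$

Put $R_t=(W^2+t^2I)^{-1}$. We have

$$S^{-1}=\frac2\pi\int_0^\infty(S^2+t^2I)^{-1}dt,\qquad I=\frac2\pi\int_0^\infty WR_t\,dt,$$

and block inversion gives

$$Q(S^2+t^2I)^{-1}Q^\top=R_t-R_tX(X^\top R_tX)^{-1}X^\top R_t.$$

Combining these identities shows that $K$ is the integral operator on $L^2(P_B)$ with kernel

$$
\kappa(z,z')=\frac2\pi\int_0^\infty\frac{w\;\varphi(z)^\top\Gamma_t^{-1}\varphi(z')}{(w^2+t^2)(w'^2+t^2)}\,dt,\qquad\Gamma_t=E_B\frac{\varphi\varphi^\top}{w^2+t^2}. \tag{A.6}
$$

In particular, $E_{B\times B}[\kappa^2w']=V(w)$.

*A least favorable covariance.* Allow $w\ge0$ again, and put $C_\lambda=\lambda XX^\top+Q\Lambda Q^\top$. We claim that

$$
\liminf_{\lambda\to\infty}\ \inf_K\operatorname{tr}\{(I-K)C_\lambda(I-K)^\top+KWK^\top\}\ge V(w)+\operatorname{tr}\Lambda, \tag{A.7}
$$

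where $K$ now ranges over all matrices on $\mathcal M$.

The trace equals $\lambda\|(I-K)X\|_F^2+f(K)$, where $f$ is a convex quadratic that does not depend on $\lambda$. If $KX=X$, then $I-K=UQ^\top$ for some $U$. Taking a polar decomposition $WQ=U_0S$ with $U_0^\top U_0=I$, we find

$$f(K)=\operatorname{tr}W-\operatorname{tr}S+\|(U-U_0)S^{1/2}\|_F^2.$$

The constrained minimum is thus $f_*=\operatorname{tr}W-\operatorname{tr}S=V(w)+\operatorname{tr}\Lambda$. Let $T$ be a Lagrange multiplier at this minimum. Convexity gives $f(K)\ge f_*-\|T\|_F\|(I-K)X\|_F$ for every $K$. The infimum in Equation A.7 is therefore at least $f_*-\|T\|_F^2/(4\lambda)$, which proves the claim.

### A.3 Proof of Equation 3.4

The integrand in Equation 3.2 is

$$\ell(t)=\sum_{k\ge2}\operatorname{tr}\{\Phi(t)^k\}/k,$$

which is nondecreasing in the function $w$. Since $\Phi(t)_{11}\ge P_B(w=\infty)$, finiteness of $V$ implies $0<w<\infty$ almost surely under $P_B$.

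Choose finite-valued functions $w_k\to w$ with $\min(w,1)/2\le w_k\le\max(w,1)$. Equation 3.7 is proved independently below, for arbitrary positive weights. A harmonic mean lies between the minimum and twice the minimum, so that equation gives

$$V\{\max(w,1)\}\le2(1+p)+2H<\infty.$$

Dominated convergence now gives $V(w_k)\to V$.

Let $\kappa_k$ and $\kappa$ be given by Equation A.6 for $w_k$ and $w$. The matrices $\Gamma_{t,k}$ converge to $\Gamma_t$, and

$$\Gamma_{t,k}\succeq(1+t^2)^{-1}E_B[\varphi\varphi^\top/\max(w,1)^2]\succ0.$$

For fixed $z,z'$, the integrands in Equation A.6 are thus bounded by a constant times $(1+t^2)^{-1}$. Hence $\kappa$ is well defined and $\kappa_k\to\kappa$ almost everywhere.

The functions $\kappa_k\sqrt{w_k'}$ have squared norms $V(w_k)$ in $L^2(P_B\times P_B)$. Being bounded in norm and convergent almost everywhere, they converge weakly to $\kappa\sqrt{w'}$. In particular, $E_{B\times B}[\kappa^2w']\le V$.

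Since $\theta$ is bounded and $E_B(1/w)\le1$, dominated convergence gives $\theta/\sqrt{w_k}\to\theta/\sqrt w$ in $L^2(P_B)$. The corresponding integral operators therefore satisfy $K_k\theta\to K\theta$ weakly. Equation A.5 and weak lower semicontinuity of the norm give

$$\|\theta-K\theta\|\le\|(I-\Pi)\theta\|.$$

Finally, Equation 3.3 is the kernel predictor with $m=\kappa w'$, taken as zero where $w'=0$. It has $K_m\theta=K\theta$ and $E_{B\times A}m^2\le V$. Equation A.2 completes the proof. ∎

### A.4 Proof of Equation 3.5

Only the lower bound remains. Fix a function $\tilde w$ with finitely many finite values and $0\le\tilde w\le w$. Use the notation of Section A.2 for $\tilde w$.

Factor $C_\lambda=AA^\top$. Let $F$ be the vector function represented by the columns of $A$, set to zero on the $P_B$-null set $\{w=0\}$. Its truncation $F_r=F1\{|F|\le r\}$ is bounded, and

$$J_r=E_A[F_rF_r^\top]=\lim_{\eta\downarrow0}E_B\frac{F_rF_r^\top}{w+\eta},\qquad E_B\frac{F_rF_r^\top}{w+\eta}\preceq A^\top(W+\eta I)^{-1}A.$$

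It follows that $(I+J_r)^{-1}\succeq\Xi$, where $\Xi$ is the decreasing limit of

$$\Xi_\eta=\{I+A^\top(W+\eta I)^{-1}A\}^{-1}.$$

Apply Equation A.3 to $F_r$ and let $r\to\infty$. Since $F_r\to F$ in $L^2(P_B)$,

$$\liminf\mathcal R/s\ge\operatorname{tr}(A\Xi A^\top)-\operatorname{tr}\Lambda.$$

Completing the square and using the Woodbury identity gives

$$\operatorname{tr}(A\Xi_\eta A^\top)=\min_K\operatorname{tr}\{(I-K)C_\lambda(I-K)^\top+K(W+\eta I)K^\top\}.$$

For every $\eta>0$, this is at least the infimum in Equation A.7. Letting $\eta\downarrow0$ and then $\lambda\to\infty$ yields $\liminf\mathcal R/s\ge V(\tilde w)$. Now let $\tilde w\uparrow w$. Monotone convergence gives $V(\tilde w)\uparrow V$, including when $V=\infty$. ∎

### A.5 Proofs of Equations 3.6–3.9

*Equation 3.6.* The two expressions for $V_{\rm lin}$ agree because $\int h(z,z')^2dP_B(z')=h(z,z)$. If $V_{\rm lin}<\infty$, take $m=hw'$ in Equation A.2. Then $K_m\theta=\Pi\theta$, so $\mathcal R_{\rm lin}\le sV_{\rm lin}$.

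For the lower bound, put

$$w_r=\min(w,r)1\{|\varphi|\le r\},\qquad B_r=E_B[w_r\varphi\varphi^\top],\qquad F=\lambda w_r\varphi.$$

Then $G_\Pi=\lambda^2B_r^2$ and $J\preceq\lambda^2B_r$. As $\lambda\to\infty$, Equation A.3 gives the bound $\operatorname{tr}B_r$, which increases to $V_{\rm lin}$.

*Equation 3.7.* If $P_B(w=\infty)>0$, all the quantities are infinite. Otherwise, the identity

$$\int_0^\infty\frac{w^2w'^2}{(w^2+t^2)(w'^2+t^2)}\,dt=\frac\pi2\,\frac{ww'}{w+w'}$$

gives $H=(4/\pi)\int_0^\infty\operatorname{tr}\Phi(t)^2dt$. Since $\ell\ge\frac12\operatorname{tr}\Phi^2$, we obtain $V\ge H/4$.

For the upper bound, write $q=w^2/(w^2+t^2)$, so that $-t\,\partial_tq=2q(1-q)$. Projection reduces norms, so $E_B[q^2\varphi\varphi^\top]\succeq\Phi^2$. Hence $-t\,\partial_t\Phi\preceq2\Phi(I-\Phi)$, and

$$-t\,\partial_t\ell=\operatorname{tr}\{\Phi(I-\Phi)^{-1}(-t\,\partial_t\Phi)\}\le2\operatorname{tr}\Phi^2.$$

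As $\ell$ decreases to zero, Tonelli's theorem gives $\int\ell\,dt=\int(-t\,\partial_t\ell)\,dt$. Thus $V\le H$. The inequality $H\le V_{\rm lin}$ compares harmonic and arithmetic means.

*Equation 3.8.* Use $F=\lambda\varphi1\{|\varphi|\le r\}$ in Equation A.3. Let $r\to\infty$ and then $\lambda\to\infty$. With Equation 3.5, this gives $V\ge\operatorname{tr}\{(E_A\varphi\varphi^\top)^{-1}\}=1+D+M$.

*Equation 3.9.* Reserve $k_a=\lceil\sqrt{n_a}\rceil$ units from arm $a$. Summing over these units, set

$$g_a(z)=\varphi(z)^\top\frac1{k_a}\sum_j\min(w_j,\sqrt{k_a})\,\varphi(z_j)Y_j.$$

Both $\varphi$ and $E[Y(a)^2\mid z]$ are bounded, and $E_Aw=1$. The coefficient vector therefore has variance $O(k_a^{-1/2})$. Its mean tends to $E_B[\varphi Y(a)]$ by dominated convergence. Hence $E\sup_z(g_a-f_a)^2\to0$.

Conditional on the reserved units, C2 holds with $v_a=(\sigma_a+\sup_z|g_a-f_a|)^2$. Apply Equation 3.4 to the remaining units and take expectations. ∎

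### A.6 Proof of Equation 4.2

*Upper bound.* For $C(z,z')=F(z)^\top F(z')$ in $\mathcal C$, define

$$\mathcal L(m,C)=\sum_i\big\{\|F_i-K_mF_i\|^2-\|(I-\Pi)F_i\|^2\big\}+\frac1NE_{B\times A}m^2.$$

Taking the scalar function $F=\theta/\sqrt{Ns}$ in Equation A.2 shows that

$$\mathcal R\le Ns\inf_m\sup_{C\in\mathcal C}\mathcal L(m,C).$$

The set $\mathcal C$ is convex. The function $\mathcal L$ is affine in $C$, and is convex and weakly lower semicontinuous in $m$. Moreover, $\mathcal L(0,C)\le1$ and $\mathcal L(m,C)\ge E_{B\times A}m^2/N-1$. We may therefore restrict $m$ to the weakly compact ball $E_{B\times A}m^2\le2N$.

Fan's (1953) minimax theorem allows the minimum and supremum to be exchanged when a function is convex and lower semicontinuous on a compact convex set in its first argument, and concave in its second. These conditions hold here, so it suffices to bound $\min_m\mathcal L(m,C)$ for each $C$.

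Use $G,G_\Pi,J$ from Section A.1, and put $\Xi=(I+NJ)^{-1}$. Completing the square separately for each $z$ gives the minimizer $m(z,z')=NF(z)^\top\Xi F(z')$. Thus

$$\min_m\mathcal L(m,C)=\operatorname{tr}(G\Xi)-\operatorname{tr}(G-G_\Pi)=\operatorname{tr}(G_\Pi\Xi)-\operatorname{tr}\{(G-G_\Pi)(I-\Xi)\}.$$

The kernel $\frac12F(z)^\top\Xi F(z')$ also belongs to $\mathcal C$. Substituting it in Equation 4.1 gives

$$\rho_N\ge\tfrac12\operatorname{tr}(G_\Pi\Xi)-\tfrac14\operatorname{tr}\{G\,\Xi(I-\Xi)\}.$$

Split $G=G_\Pi+(G-G_\Pi)$ into two positive semidefinite parts. Use $\Xi(I-\Xi)\preceq\Xi$ with the first and $\Xi(I-\Xi)\preceq I-\Xi$ with the second. This gives $\rho_N\ge\frac14\min_m\mathcal L(m,C)$, as required.

*Lower bound.* Fix $C\in\mathcal C$ with factor $F$. We pass a Gaussian process through a bounded function, a device familiar from proofs of Grothendieck's inequality (Rietz, 1974). For a standard normal vector $\xi$, put

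$$\vartheta(z)=6^{-1/2}e^{|F(z)|^2/2}\sin\{F(z)^\top\xi\}.$$

Then $\vartheta^2\le e/6<1$ and $E[\vartheta(z)\vartheta(z')]=\frac16\sinh C(z,z')$. The kernel $\sinh C-C$ is positive semidefinite by the Schur product theorem. Hence

$$E\|\Pi\vartheta\|^2\ge\tfrac16E_{B\times B}[hC]. \tag{A.8}$$

Given $\xi$ and $z$, let the $Y(a)$ be independent, with values $\pm\sqrt{v_a}$ and means $(2a-1)\sqrt{v_a}\,\vartheta(z)$. Then $\theta=\Delta\vartheta$. Let $\bar\vartheta$ be the posterior mean of $\vartheta$. Equation A.1 gives

$$\mathcal R\ge\Delta^2\big(E\|\Pi\vartheta\|^2-E\|\bar\vartheta\|^2\big). \tag{A.9}$$

If $F(z)=0$, then $\bar\vartheta(z)=0$. Otherwise, fix $z$ and rotate coordinates so that $\xi_1=F(z)^\top\xi/|F(z)|$. For every $z'$,

$$\{\partial_{\xi_1}\vartheta(z')\}^2\le\frac e6\,\frac{C(z,z')^2}{|F(z)|^2}.$$

The trial's Fisher information for $\xi_1$ is therefore at most

$$I_z=\frac{Ne}{6-e}\,\frac{\int C(z,z')^2dP_A(z')}{|F(z)|^2}.$$

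Put $b(\xi)=E[\bar\vartheta(z)\mid\xi]$. The Cramér–Rao inequality gives $E(\partial_{\xi_1}b)^2\le I_zE\bar\vartheta(z)^2$. Now $\vartheta(z)$ is a mean-zero function of $\xi_1$ alone. The Cauchy–Schwarz inequality and the Gaussian Poincaré inequality in $\xi_1$ yield

$$E\bar\vartheta(z)^2=E[b(\xi)\vartheta(z)]\le\big\{E\vartheta(z)^2\,I_z\,E\bar\vartheta(z)^2\big\}^{1/2}.$$

We have $E\vartheta(z)^2\le\frac16\sinh(1)|F(z)|^2$ and $e\sinh(1)<6-e$. Consequently,

$$E\bar\vartheta(z)^2\le\frac N6\int C(z,z')^2dP_A(z').$$

Integrate over $P_B$, combine with Equations A.8 and A.9, and take the supremum over $C$. ∎

### A.7 Proofs of Equations 4.3–4.5

For a set $U$, write $\Phi_U=E_B[\varphi\varphi^\top1_U]$. Its first diagonal entry is $P_B(U)$, so

$$P_B(U)^2\le\|\Phi_U\|_{\rm op}^2\le\operatorname{tr}\Phi_U^2=E_{B\times B}[h^21_{U\times U}]. \tag{A.10}$$

*Equation 4.3.* Take $U=\{w>N\}$ and $C\in\mathcal C$. By symmetry,

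$$E_{B\times A}C^2\ge E_{B\times B}\frac{C^2}{2\min(w,w')}.$$

Outside $U\times U$, use the pointwise inequality

$$hC-\frac{NC^2}{2\min(w,w')}\le \frac{h^2\min(w,w')}{2N}.$$

On $U\times U$, discard the penalty and use

$$E_{B\times B}[hC1_{U\times U}]=\sum_i\|\Pi(1_UF_i)\|^2\le\|\Phi_U\|_{\rm op}P_B(U)\le\operatorname{tr}\Phi_U^2.$$

Adding the two parts gives $\rho_N\le H_N$.

Now suppose $h(z,z)\le L$, which forces $L\ge1$. Put $c=1/(2L)$ and $C=c\,h\min(w,w',N)/N$. Since $\min(a,b)=\int1_{[0,a]}1_{[0,b]}$, this kernel has a factor in the unit ball of a separable Hilbert space. Finite-dimensional projections make it a bounded pointwise limit of members of $\mathcal C$, so it can be used in Equation 4.1. Its objective value is at least $(c-c^2)H_N\ge H_N/(4L)$.

*Equation 4.4.* By Tonelli's theorem,

$$H_N=\frac1N\int_0^N\operatorname{tr}\Phi_{\{w>t\}}^2\,dt.$$

Combine Equations 4.2, 4.3 and A.10 with the bound $\operatorname{tr}\Phi_U^2\le L^2P_B(U)^2$.

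*Equation 4.5.* The rates for $\mathcal R$ follow by integration. For $\mathcal R_{\rm lin}$, take $U=\{w>t\}$, with $t$ a sufficiently large constant times $N^{1/(1+\alpha)}$. Then $P_A(U)\le P_B(U)/t\le1/(2N)$.

Consider the two models with $Y(0)=0$ and $Y(1)=\pm\sqrt{v_1}\,1_U$. With probability at least $1/2$, the trial contains no unit from $U$, and the data under the two models agree. On that event, the average of $\|\hat\delta-\Pi\theta\|^2$ over the two models is at least $v_1\|\Pi1_U\|^2\ge v_1P_B(U)^2$. Therefore

$$\mathcal R_{\rm lin}\ge\tfrac12v_1P_B(U)^2\gtrsim N^{-2\alpha/(1+\alpha)}.\qquad∎$$
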